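\documentclass[11pt,reqno]{amsart}
\calclayout
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareFontEncoding{OT2}{}{}
\DeclareFontSubstitution{OT2}{cmr}{m}{n}
\DeclareFontFamily{OT2}{cmr}{\hyphenchar\font45 }
\DeclareFontShape{OT2}{cmr}{m}{n}{
<5><6><7><8><9>gen*wncyr
<10><10.95><12><14.4><17.28><20.74><24.88>wncyr10}{}
\DeclareMathAlphabet{\mathcyr}{OT2}{cmr}{m}{n}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\calA}{\mathcal{A}}
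\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\sh}{\mathbin{\mathcyr{sh}}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}
\title[A determinant identity for finite and symmetric multiple zeta values]{A determinant identity for $p$-adic finite and $t$-adic symmetric multiple zeta values via Gustafson's multilateral ${}_2H_2$ summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maesaka and Ono evaluated a generating function of finite and symmetric multiple zeta values in four parameters tied by $ab=cd$. We prove an identity that holds in every rank $r\ge2$, with $2r$ independent parameters, and to all orders in $p$ and $t$. Their theorem is the case $r=2$, reduced modulo $p$ (or $t$) and $ab-cd$. The case $r=3$ yields a closed formula with four free parameters and a restricted sum formula for indices prescribed modulo $3$. It also yields an evaluation of $\zeta^{}_{\calA}(\{2,3\}^n)$ and $\zeta^{}_{\calS}(\{2,3\}^n)$ in terms of Lucas numbers.
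\end{abstract}
\maketitle

\section{Introduction}

For an index $\bk=(k_1,\dots,k_m)$ and a positive integer $N$, put
\[
\zeta^{}_N(\bk)\coloneqq\sum_{0<n_1<\cdots<n_m<N}\frac1{n_1^{k_1}\cdots n_m^{k_m}},\qquad \zeta^{}_N(\varnothing)\coloneqq1.
\]
If $k_m\ge2$, these sums tend to the multiple zeta value $\zeta(\bk)$. We write $\calZ$ for the $\QQ$-algebra of multiple zeta values, $\overline{\calZ}$ for $\calZ/\pi^2\calZ$, and $\zeta^*(\bk)$ for the constant term of the harmonic regularization \cite{ikz}. The $t$-adic symmetric multiple zeta value $\zeta^{}_{\hS}(\bk)\in\overline{\calZ}[[t]]$ (see \cite{j,osy}) is the reduction modulo $\pi^2$ of
\begin{multline*}
\zeta^*_{\hS}(\bk)\coloneqq\sum_{i=0}^m(-1)^{k_{i+1}+\cdots+k_m}\zeta^*(k_1,\dots,k_i)\\
\times\sum_{l_{i+1},\dots,l_m\ge0}\zeta^*(k_m+l_m,\dots,k_{i+1}+l_{i+1})\prod_{j=i+1}^m\binom{k_j+l_j-1}{l_j}t^{l_j}.
\end{multline*}
Its finite counterpart (see \cite{r,s}) lies in the $\QQ$-algebra
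\[
\hA\coloneqq\varprojlim_n\Bigl(\prod_p\ZZ/p^n\ZZ\Big/\bigoplus_p\ZZ/p^n\ZZ\Bigr).
\]
A family $(x_p)_p$ with $x_p\in\ZZ_p$ for almost all primes $p$ has a class $[x_p]\in\hA$, and the $p$-adic finite multiple zeta value is $\zeta^{}_{\hA}(\bk)\coloneqq[\zeta^{}_p(\bk)]$.

To treat the two cases together, put $R_{\hS}\coloneqq\overline{\calZ}[[t]]$ and $R_{\hA}\coloneqq\hA$, and \emph{in $\hA$ let $t$ denote $[p]$}. For $\calF\in\{\calA,\calS\}$, the ring $R_{\hF}$ is $t$-adically complete and $t$ is not a zero divisor. The image $\zeta^{}_{\calF}(\bk)$ of $\zeta^{}_{\hF}(\bk)$ in $R_{\calF}\coloneqq R_{\hF}/tR_{\hF}$ is the finite or symmetric multiple zeta value of Kaneko and Zagier \cite{kz}. Their conjecture predicts that $\zeta^{}_{\calA}$ and $\zeta^{}_{\calS}$ obey the same relations, and its refinement \cite{osy} predicts the same for $\zeta^{}_{\hA}$ and $\zeta^{}_{\hS}$.

The role of the Riemann zeta values is played by
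\[
Z_{\hA}(n)\coloneqq[L_p(n,\omega^{1-n})],\qquad Z_{\hS}(n)\coloneqq\zeta(n)\bmod\pi^2\calZ\qquad(n\ge2),
\]
where $L_p$ is the Kubota--Leopoldt $L$-function and $\omega$ is the Teichm\"uller character. Both vanish for even $n$. Let $Z_{\calF}(n)$ be the reduction of $Z_{\hF}(n)$ modulo $t$; thus $Z_{\calA}(n)=(B_{p-n}/n\bmod p)_p$ in terms of Bernoulli numbers. Put $\HH\coloneqq\QQ\langle x,y\rangle$, $\HH^1\coloneqq\QQ+y\HH$ and $z_k\coloneqq yx^{k-1}$. We identify $\bk$ with the word $z_{k_1}\cdots z_{k_m}$, and extend all the maps above linearly to $\HH^1$ and coefficientwise to power series.

Several families of these values are known to reduce to the $Z_{\calF}(n)$. Examples are the sum formulas of Saito and Wakabayashi \cite{sw} and Murahara \cite{m}, and the values at $(\{2\}^i,3,\{2\}^j)$ found by Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite{hht}; braces denote repetition. Modulo $t^2$ or $t^3$, there are evaluations by Ono, Sakurada and Seki \cite{oss} and by Fujita \cite{f}. Our starting point is the following theorem, whose symmetric case rests on Dougall's ${}_2H_2$ sum.

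\begin{Thm}[Maesaka--Ono {\cite[Theorem 1.2]{mo}}]\label{thm:mo}
Modulo $ab-cd$, we have
\begin{multline*}
1+ab\,\zeta^{}_{\calF}\Bigl(\frac1{1-(a+b)z_1-abz_2}\,z_2\,\frac1{1+(c+d)z_1-cdz_2}\Bigr)\\
=\exp\Bigl(\sum_{n\ge2}\frac{Z_{\calF}(n)}n\bigl(a^n+b^n+c^n+d^n+\Sigma_n\bigr)\Bigr),
\end{multline*}
where $\Sigma_n\coloneqq(a+b+c+d)^n-(a+c)^n-(a+d)^n-(b+c)^n-(b+d)^n$.
\end{Thm}

From it they deduced a restricted sum formula and Kaneko's conjecture \cite{k} on $\zeta^{}_{\calF}(\{1,2\}^n)$. Theorem \ref{thm:mo} involves only the letters $z_1$ and $z_2$, requires a relation among the parameters, and is a statement modulo $t$. In this paper we prove an identity that has none of these three restrictions.

Fix $r\ge2$. For $\ba=(a_1,\dots,a_r)$ and $\bc=(c_1,\dots,c_r)$, put
\begin{gather*}
A(X)\coloneqq\prod_{i=1}^r(X+a_i),\qquad B(X)\coloneqq\prod_{i=1}^r(X-c_i),\qquad\sigma\coloneqq\sum_{i=1}^r(a_i+c_i),\\
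T_n(s)\coloneqq\prod_{i=1}^r\frac{(s+a_i)_n}{(1+s-c_i)_n}\qquad(n\in\ZZ),
\end{gather*}
where $(X)_n\coloneqq\Gamma(X+n)/\Gamma(X)$, a rational function of $X$. The hypergeometric input is Gustafson's extension of Dougall's sum, which we state in determinant form. Let $\Delta(s_1,\dots,s_{r-1})\coloneqq\prod_{k<k'}(s_{k'}-s_k)$.

\begin{Thm}[Gustafson {\cite[Theorem 1.11]{g}}]\label{thm:g}
Let $a_i,c_i$ $(1\le i\le r)$ and $s_k$ $(1\le k\le r-1)$ be complex numbers with $\Re\sigma<1$ at which neither side below has a pole, and put $H_j(s)\coloneqq\sum_{n\in\ZZ}T_n(s)(s+n)^j$. Then
\[
\det\bigl(H_j(s_k)\bigr)_{\substack{0\le j\le r-2\\1\le k\le r-1}}
=\Delta(s_1,\dots,s_{r-1})\frac{\Gamma(1-\sigma)\prod_{i,k}\Gamma(1-a_i-s_k)\Gamma(1-c_i+s_k)}{\prod_{i,i'}\Gamma(1-a_i-c_{i'})\prod_{k\ne k'}\Gamma(1+s_k-s_{k'})}.
\]
\end{Thm}

Expanding the determinant gives the usual form of the left-hand side, a sum over $\ZZ^{r-1}$ weighted by $\Delta(s_1+n_1,\dots,s_{r-1}+n_{r-1})$.

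Now let $\ba,\bc,s$ be indeterminates, and let $e_k$ be the $k$-th elementary symmetric polynomial. Define
\begin{align*}
P(s)&\coloneqq\frac1{1-\sum_{k=1}^re_k(s+a_1,\dots,s+a_r)z_k},\\
Q(s)&\coloneqq\frac1{1-\sum_{k=1}^re_k(s-c_1,\dots,s-c_r)z_k},\\
\Omega_j(s)&\coloneqq s^jQ(s)+A(s)P(s)\,yx^{r-1-j}(1+sx)^j\,Q(s)\qquad(0\le j\le r-1),\\
G(s)&\coloneqq\exp\Bigl(\sum_{n\ge2}\frac{Z_{\hF}(n)}n\sum_{i=1}^r\bigl((a_i+s)^n+(c_i-s-t)^n+t^n\bigr)\Bigr).
\end{align*}
Our main result is the following.

\begin{Thm}\label{thm:main}
Let $\calF\in\{\calA,\calS\}$ and $r\ge2$. There are unique series $M_{jl}\in R_{\hF}[[\ba,\bc]]$ and $E_j(s)\in R_{\hF}[[\ba,\bc,s]]$ $(0\le j,l\le r-2)$ such that
\begin{equation}\label{eq:dec}
\frac{\zeta^{}_{\hF}(\Omega_j(s))}{G(s)}=\sum_{l=0}^{r-2}M_{jl}s^l+A(s)E_j(s+t)-B(s)E_j(s).
\end{equation}
They satisfy
\begin{equation}\label{eq:det}
\det(M_{jl})=\exp\Bigl(\sum_{n\ge2}\frac{Z_{\hF}(n)}n\Bigl(\sigma^n-\sum_{i,k=1}^r(a_i+c_k)^n\Bigr)\Bigr).
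\end{equation}
\end{Thm}

The $M_{jl}$ are thus the coefficients of the remainder in a division by a difference operator. For $r=2$ there is a single one, and we obtain a lift of Theorem \ref{thm:mo} to all orders in $t$, with $a,b,c,d$ independent.

\begin{Cor}\label{cor:two}
There is a series $E\in R_{\hF}[[a,b,c,d]]$ such that
\begin{multline*}
\zeta^{}_{\hF}\biggl(\Bigl(1+\frac{ab}{1-(a+b)z_1-abz_2}\,z_2\Bigr)\frac1{1+(c+d)z_1-cdz_2}\biggr)\\
=\exp\Bigl(\sum_{n\ge2}\frac{Z_{\hF}(n)}n\bigl(a^n+b^n+(c-t)^n+(d-t)^n+2t^n+\Sigma_n\bigr)\Bigr)\\
\times\bigl(1+ab\,E(a+t,b+t,c-t,d-t)-cd\,E(a,b,c,d)\bigr).
\end{multline*}
\end{Cor}

Modulo $t$ the last factor is $1+(ab-cd)E$, which gives Theorem \ref{thm:mo}. We do not evaluate $E$. By Remark \ref{rem:sharp}, a formula for it in terms of single zeta values would contradict the standard conjectures on $\calZ$.

In every rank, the series $E_j$ drop out modulo $t$ under a condition that generalizes $ab=cd$. Below, $[s^l]$ extracts the coefficient of $s^l$.

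\begin{Cor}\label{cor:det}
In $R_{\calF}[[\ba,\bc]]/\bigl(e_k(\ba)-e_k(-\bc):2\le k\le r\bigr)$, we have
\begin{multline*}
\det\bigl([s^l]\,\zeta^{}_{\calF}(\Omega_j(s))\bigr)_{0\le j,l\le r-2}\\
=\exp\Bigl(\sum_{n\ge2}\frac{Z_{\calF}(n)}n\Bigl(\sigma^n+(r-1)\sum_{i=1}^r(a_i^n+c_i^n)-\sum_{i,k=1}^r(a_i+c_k)^n\Bigr)\Bigr).
\end{multline*}
\end{Cor}

For $r=3$ and $\sigma=0$ the determinant reduces to one entry. The resulting formula has the shape of Theorem \ref{thm:mo}, with four free parameters in place of three.

\begin{Thm}\label{thm:three}
Write $X^3+uX^2+vX+w=\prod_{i=1}^3(X+a_i)$ and $X^3+uX^2+v'X+w=\prod_{i=1}^3(X-c_i)$. Then, in $R_{\calF}[[u,v,v',w]]$,
\begin{multline*}
1+w\,\zeta^{}_{\calF}\Bigl(\frac1{1-uz_1-vz_2-wz_3}\,z_3\,\frac1{1-uz_1-v'z_2-wz_3}\Bigr)\\
=\exp\Bigl(\sum_{n\ge2}\frac{Z_{\calF}(n)}n\Bigl(\sum_{i=1}^3(a_i^n+c_i^n)-\sum_{i,k=1}^3(a_i+c_k)^n\Bigr)\Bigr).
\end{multline*}
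\end{Thm}

For $u=0$, the terms linear in $w$ are the values at $(\{2\}^i,3,\{2\}^j)$ mentioned above. Keeping all powers of $w$ gives an analogue modulo $3$ of the parity-restricted sum formula of \cite{mo}.

\begin{Thm}\label{thm:sum}
For positive integers $k,m,i$ with $i\le m$, we have
\[
\sum_{\substack{k_1+\cdots+k_m=k,\ k_1,\dots,k_m\ge1\\k_i\equiv0,\ k_j\equiv2\ (j\ne i)\ \mathrm{mod}\ 3}}\zeta^{}_{\calF}(k_1,\dots,k_m)\in\QQ[Z_{\calF}(3),Z_{\calF}(5),\dots].
\]
\end{Thm}

A second application is a companion of Kaneko's conjecture. Let $\mathrm L_n\coloneqq\bigl(\frac{1+\sqrt5}2\bigr)^n+\bigl(\frac{1-\sqrt5}2\bigr)^n$ be the $n$-th Lucas number.

\begin{Thm}\label{thm:lucas}
In $R_{\calF}[[X]]$, we have
\[
\sum_{n\ge0}\zeta^{}_{\calF}(\{2,3\}^n)X^n=\exp\Bigl(\sum_{n\ge1}(1-\mathrm L_{5n})Z_{\calF}(5n)\frac{X^n}n\Bigr).
\]
Moreover, $\zeta^{}_{\calF}(\{2,3\}^n,2)=0$ for all $n\ge0$.
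\end{Thm}

For example, $\zeta^{}_{\calF}(2,3,2,3)=50Z_{\calF}(5)^2$ and $\zeta^{}_{\calF}(\{2,3\}^3)=-\frac{1363}3Z_{\calF}(15)-\frac{500}3Z_{\calF}(5)^3$. The vanishing statement is a by-product for which we claim no priority; compare the conjectures of Zhao \cite{z}.

Section \ref{sec:S} treats Theorem \ref{thm:main} for $\calF=\calS$, by extending the argument of \cite[Section 2]{mo}. Section \ref{sec:A} treats $\calF=\calA$. In place of the cocycle argument of \cite{mo}, we cut terminating series into blocks of length $p$. The guiding idea is that $(M_{jl})$ behaves like a Frobenius matrix in Dwork's theory of hypergeometric equations (see \cite{ke}, and \cite{v} for a related determinant modulo $p$), but no result of that theory is used. Section \ref{sec:spec} derives Corollaries \ref{cor:two} and \ref{cor:det} and Theorem \ref{thm:three}. Theorems \ref{thm:sum} and \ref{thm:lucas} are proved in Sections \ref{sec:sum} and \ref{sec:lucas}.

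\section{Proof of Theorem \ref{thm:main} with $\calF=\calS$}\label{sec:S}

We begin with three lemmas that serve both cases. Write $R\coloneqq R_{\hF}$ and
\begin{gather*}
g(X)\coloneqq\exp\Bigl(\sum_{n\ge2}\frac{Z_{\hF}(n)}nX^n\Bigr),\qquad
\rho(s)\coloneqq\prod_{i=1}^rg(a_i+s)g(c_i-s),\\
\kappa\coloneqq\frac{g(\sigma)}{\prod_{i,k=1}^rg(a_i+c_k)},\qquad
(Dh)(s)\coloneqq A(s)h(s+t)-B(s)h(s).
\end{gather*}
Then $g(X)g(-X)=1$, and $\kappa$ is the right-hand side of \eqref{eq:det}. We shall often use
\begin{equation}\label{eq:T}
T_n(s)A(s+n)=T_{n+1}(s)B(s+n+1),\qquad T_{m+n}(s)=T_m(s)T_n(s+m).
\end{equation}

For a finite totally ordered set $(I,\prec)$ of units of a $\QQ$-algebra, put $\zeta^{}_I(\bk)\coloneqq\sum_{\xi_1\prec\cdots\prec\xi_m}\xi_1^{-k_1}\cdots\xi_m^{-k_m}$. The set $\{1\prec\cdots\prec p-1\}$ gives $\zeta^{}_{\hA}$. By Ono, Seki and Yamamoto \cite[Theorem 1.5]{osy}, we have, coefficientwise in $t$,
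\begin{equation}\label{eq:lim}
\zeta^*_{\hS}(\bk)=\lim_{N\to\infty}\zeta^{}_{I_N}(\bk),\qquad I_N\coloneqq\{1\prec\cdots\prec N-1\prec t-N+1\prec\cdots\prec t-1\}.
\end{equation}
Hence a polynomial identity valid for every $\zeta^{}_I$ is also valid for $\zeta^{}_{\hF}$.

\begin{Lem}\label{lem:trunc}
We have $\zeta^{}_I(P(s))=\prod_{\xi\in I}A(s+\xi)/\xi^r$, $\zeta^{}_I(Q(s))=\prod_{\xi\in I}B(s+\xi)/\xi^r$, and
\[
\frac{\zeta^{}_I(\Omega_j(s))}{\zeta^{}_I(Q(s))}=s^j+A(s)\sum_{\xi\in I}\frac{(s+\xi)^j}{B(s+\xi)}\prod_{\eta\prec\xi}\frac{A(s+\eta)}{B(s+\eta)}\qquad(0\le j\le r-1).
\]
For $I=\{1\prec\cdots\prec N-1\}$, the right-hand side is $\sum_{n=0}^{N-1}T_n(s)(s+n)^j$.
\end{Lem}

\begin{proof}
In $\zeta^{}_I(P(s))$, each $\xi\in I$ is either unused or carries one letter $z_k$. It therefore contributes the factor $1+\sum_ke_k(s+a_1,\dots,s+a_r)\xi^{-k}=A(s+\xi)/\xi^r$. The same applies to $Q(s)$. The middle factor of $\Omega_j(s)$ contributes $(s+\xi)^j/\xi^r$ at one marked element, so
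\[
\zeta^{}_I\bigl(P(s)yx^{r-1-j}(1+sx)^jQ(s)\bigr)=\sum_{\xi\in I}\Bigl(\prod_{\eta\prec\xi}\frac{A(s+\eta)}{\eta^r}\Bigr)\frac{(s+\xi)^j}{\xi^r}\prod_{\eta\succ\xi}\frac{B(s+\eta)}{\eta^r}.
\]
Now divide by $\zeta^{}_I(Q(s))$.
\end{proof}

\begin{Lem}\label{lem:g}
We have
\[
\zeta^{}_{\hF}\Bigl(\frac1{1-Xy}\Bigr)=\frac{g(t)g(X)}{g(X+t)},\qquad
\frac{\zeta^{}_{\hF}(P(s))}{\zeta^{}_{\hF}(Q(s))}=\frac{\rho(s)}{\rho(s+t)},\qquad
G(s)=\rho(s)\zeta^{}_{\hF}(Q(s)).
\]
In particular, $\zeta^{}_{\calF}(Q(s))=1$.
\end{Lem}

\begin{proof}
For $k\ge1$ we have
\[
\zeta^{}_{\hF}(k)=(-1)^k\sum_{l\ge1}\binom{k+l-1}lZ_{\hF}(k+l)t^l.
\]
For $\calF=\calS$ this follows from the definition. For $\calF=\calA$ it is Washington's theorem \cite[Theorem 1]{w}; see also \cite[Theorem 3.2]{oss}. Since $\zeta^{}_I(1/(1-Xy))=\prod_{\xi\in I}(1+X/\xi)$, we obtain
\[
\log\zeta^{}_{\hF}\Bigl(\frac1{1-Xy}\Bigr)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\zeta^{}_{\hF}(k)X^k=-\sum_{n\ge2}\frac{Z_{\hF}(n)}n\bigl((X+t)^n-X^n-t^n\bigr).
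\]
This is the first formula. By Lemma \ref{lem:trunc}, $\zeta^{}_{\hF}(P(s))$ and $\zeta^{}_{\hF}(Q(s))$ are the products of its values at $X=s+a_i$ and at $X=s-c_i$, respectively. The other formulas follow.
\end{proof}

Put $U_j(s)\coloneqq\zeta^{}_{\hF}(\Omega_j(s))/\zeta^{}_{\hF}(Q(s))$. By Lemma \ref{lem:g}, the left-hand side of \eqref{eq:dec} is $U_j/\rho$.

Choose a $\QQ$-subspace $V\subset R$ that maps isomorphically onto $R/tR$. Each element of $R[[\ba,\bc,s]]$ is uniquely a sum $\sum_{n\ge0}h_n$ in which $h_n\in V\otimes\QQ[t,\ba,\bc,s]$ is homogeneous of degree $n$. We call the coordinates of the $h_n$ in a fixed basis of $V$ its \emph{components}. They are homogeneous polynomials over $\QQ$. The operator $D$ acts on each component and raises the degree by $r$.

\begin{Lem}\label{lem:unique}
If $\sum_{l=0}^{r-2}m_ls^l+Dh=0$ with $m_l\in R[[\ba,\bc]]$ and $h\in R[[\ba,\bc,s]]$, then $h$ and all the $m_l$ vanish.
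\end{Lem}

\begin{proof}
Passing to components, we may assume that $h$ and the $m_l$ are polynomials over $\QQ$. For $\nu\ge0$,
\begin{equation}\label{eq:lead}
D(s^\nu)=(\sigma+\nu t)s^{\nu+r-1}+(\text{terms of lower degree in }s).
\end{equation}
So $h\ne0$ would force $\deg_sDh\ge r-1$.
\end{proof}

This proves the uniqueness in Theorem \ref{thm:main}. Write $A(X)-B(X)=\sum_{j=0}^{r-1}\delta_jX^j$, so that $\delta_{r-1}=\sigma$. In each of the two cases we shall also prove the following supplement, which is needed for Theorem \ref{thm:three}.

\begin{Prop}\label{prop:eigen}
For $0\le l\le r-2$, we have $\sum_{j=0}^{r-2}\delta_jM_{jl}\equiv\delta_l\pmod\sigma$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:eigen} with $\calF=\calS$]
Let $0\le j\le r-2$, and put
\[
K_j(s)\coloneqq\sum_{n\ge1}\frac{B(s-1)\cdots B(s-n+1)}{A(s-1)\cdots A(s-n)}(s-n)^j.
\]
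Then $H_j(s)=\sum_{n\ge0}T_n(s)(s+n)^j+B(s)K_j(s)$. For small complex $\ba,\bc,s$, both series converge uniformly, because their terms are $O(n^{-3/2})$. For $n\ge1$, each Taylor coefficient of the $n$-th term is a fixed rational combination of sums $n^{-k}\zeta^{}_n(\bk)$ with $k\ge2$. Hence $H_j,K_j\in\calZ[[\ba,\bc,s]]$.

Apply Lemma \ref{lem:trunc} to $I_N$. The term of $\xi=t-n$ in the sum equals $\zeta^{}_{I_N}(P(s))/\zeta^{}_{I_N}(Q(s))$ times the $n$-th term of $K_j(s+t)$. Let $N\to\infty$ using \eqref{eq:lim}, and reduce modulo $\pi^2$. By Lemma \ref{lem:g},
\[
U_j(s)=H_j(s)-B(s)K_j(s)+A(s)\frac{\rho(s)}{\rho(s+t)}K_j(s+t),
\]
that is,
\begin{equation}\label{eq:UH}
U_j/\rho=H_j/\rho+D(K_j/\rho).
\end{equation}

Next expand Theorem \ref{thm:g} at the origin by means of $\Gamma(1-X)=e^{\gamma X}\exp(\sum_{n\ge2}\zeta(n)X^n/n)$. Euler's constant $\gamma$ cancels, since $\sigma+(r-1)\sigma-r\sigma=0$. Modulo $\pi^2$ we get
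\[
\det\bigl(H_j(s_k)/\rho(s_k)\bigr)=\kappa\,\Delta(s_1,\dots,s_{r-1}).
\]
Write $H_j(s)/\rho(s)=\sum_{l\ge0}M_{jl}s^l$. The coefficient of $s_1^{l_1}\cdots s_{r-1}^{l_{r-1}}$ on the left is the minor of $(M_{jl})$ with columns $l_1,\dots,l_{r-1}$. Hence the minor with columns $0,\dots,r-2$ is the unit $\kappa$, and every minor containing a column $l\ge r-1$ is zero. By Cramer's rule, $M_{jl}=0$ for $l\ge r-1$. Together with \eqref{eq:UH}, this proves \eqref{eq:dec} and \eqref{eq:det}.

Finally, suppose that $\sigma=0$. By \eqref{eq:T},
\begin{align*}
\sum_{j=0}^{r-2}\delta_jH_j(s)&=\lim_{N\to\infty}\bigl(T_N(s)B(s+N)-T_{-N}(s)B(s-N)\bigr)\\
&=A(s)\prod_{i=1}^r\frac{\Gamma(1+s-c_i)}{\Gamma(1+s+a_i)}-B(s)\prod_{i=1}^r\frac{\Gamma(1-s-a_i)}{\Gamma(1-s+c_i)}.
\end{align*}
Both products are congruent to $\rho(s)$ modulo $\pi^2$. Dividing by $\rho(s)$ gives Proposition \ref{prop:eigen}.
\end{proof}

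\section{Proof of Theorem \ref{thm:main} with $\calF=\calA$}\label{sec:A}

By Lemma \ref{lem:trunc}, $U_j(s)$ is now the coefficientwise class of
\[
\sum_{n=0}^{p-1}T_n(s)(s+n)^j\in\ZZ_{(p)}[[\ba,\bc,s]]\qquad(0\le j\le r-1).
\]
If we substitute rational multiples of $t$ for the variables, we obtain the class of the values of this sum at the same multiples of $p$. Indeed, only the terms of degree less than $n$ matter modulo $t^n$. Whenever rational numbers have been fixed, $p$ is assumed to be large in terms of them.

Define rational functions $\theta_n(\xi)$, for $n\in\ZZ$, by $\theta_0=1$ and
\[
\theta_{n+1}(\xi)=\theta_n(\xi)\prod_{m=1}^{p-1}\Bigl(1+\frac{p(\xi+n)}m\Bigr).
\]
Grouping the factors in blocks of length $p$ gives
\begin{equation}\label{eq:block}
(p\xi)_{pn}=p!^n(\xi)_n\theta_n(\xi),\qquad(1+p\xi)_{pn}=p!^n(1+\xi)_n\theta_n(\xi).
\end{equation}
For $\xi\in\QQ$, the number $\theta_n(\xi)$ is a $p$-adic unit, and Lemma \ref{lem:g} gives
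\begin{equation}\label{eq:theta}
[\theta_n(\xi)]=\frac{g(t)^ng(t\xi)}{g(t\xi+tn)}.
\end{equation}

We call $(\bal,\bbe)\in\QQ^r\times\QQ^r$ a \emph{terminating point} if $\beta_i-\beta_k\notin\ZZ$ for $i\ne k$ and $N_k\coloneqq-\alpha_k-\beta_k$ is a nonnegative integer for $1\le k\le r-1$. Fix such a point. For $q\in\{1,p\}$, let $T_n^{(q)}$ be $T_n$ with $(\ba,\bc)=(q\bal,q\bbe)$. For $1\le k\le r-1$, a polynomial $f(X)$ and $h\in R[[\ba,\bc,s]]$, put
\begin{align*}
S_k^{(q)}(f)&\coloneqq\sum_{n=0}^{qN_k}T_n^{(q)}(q\beta_k)f(q\beta_k+n),\\
\ell_k(h)&\coloneqq\sum_{n=0}^{N_k}T_n^{(1)}(\beta_k)\,h(t\bal,t\bbe,t\beta_k+tn).
\end{align*}
Note that $T_n^{(q)}(q\beta_k)=0$ for $n>qN_k$. When $\rho$ is evaluated at a multiple of $t$, it is understood that $(\ba,\bc)=(t\bal,t\bbe)$.

\begin{Lem}\label{lem:ell}
For $h\in R[[\ba,\bc,s]]$ and $0\le j\le r-1$, we have
\[
\ell_k(Dh)=0,\qquad\ell_k(s^j)=t^jS_k^{(1)}(X^j),\qquad\ell_k(U_j/\rho)=\frac{[S_k^{(p)}(X^j)]}{\rho(t\beta_k)}.
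\]
\end{Lem}

\begin{proof}
The sum $\ell_k(Dh)$ telescopes by \eqref{eq:T}. Its boundary terms vanish because $B(t\beta_k)=A(t\beta_k+tN_k)=0$. The second formula is immediate. For the third, \eqref{eq:block} and \eqref{eq:theta} give
\[
[T_{pn}^{(p)}(p\beta_k)]=T_n^{(1)}(\beta_k)\prod_{i=1}^r\frac{[\theta_n(\beta_k+\alpha_i)]}{[\theta_n(\beta_k-\beta_i)]}=T_n^{(1)}(\beta_k)\frac{\rho(t\beta_k)}{\rho(t\beta_k+tn)}.
\]
Therefore
\[
\rho(t\beta_k)\ell_k(U_j/\rho)=\Bigl[\sum_{n=0}^{N_k}T_{pn}^{(p)}(p\beta_k)\sum_{m=0}^{p-1}T_m^{(p)}(p\beta_k+pn)(p\beta_k+pn+m)^j\Bigr].
\]
By \eqref{eq:T}, the double sum is $S_k^{(p)}(X^j)$.
\end{proof}

The main point in the existence of \eqref{eq:dec} is that division by $D$ produces no denominators $\sigma+\nu t$. We deduce this from the residue theorem.

\begin{Prop}\label{prop:exist}
For $0\le j\le r-1$, there are $m_{jl}\in R[[\ba,\bc]]$ and $E_j\in R[[\ba,\bc,s]]$ such that
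\[
U_j/\rho-s^j=\sum_{l=0}^{r-2}m_{jl}s^l+DE_j.
\]
\end{Prop}

\begin{proof}
Let $\nu\ge0$ be an integer. We say that a terminating point has \emph{level $\nu$} if $N_r\coloneqq-\alpha_r-\beta_r$ is a negative integer and $N_1+\cdots+N_r=\nu$. These points are Zariski dense in the hyperplane $\sum_i(\alpha_i+\beta_i)=-\nu$, because $N_1,\dots,N_{r-1}$ may be any integers greater than $\nu$. For a point of level $\nu$ and $q\in\{1,p\}$, put
\[
\phi^{(q)}(X)\coloneqq\prod_{i=1}^r\frac{(X-q\beta_i)_{-qN_i}}{X-q\beta_i}=X^{-q\nu-r}\bigl(1+O(X^{-1})\bigr).
\]
The factor with $i=r$ is a polynomial. Hence the poles of $\phi^{(q)}$ are simple and lie at $q\beta_k+n$ with $1\le k\le r-1$ and $0\le n\le qN_k$. Also $\phi^{(q)}(X+n)=\phi^{(q)}(X)T_n^{(q)}(X)$. Let $\varrho_k^{(q)}$ be the residue at $q\beta_k$. The residue theorem, applied to $\phi^{(q)}f$, gives
\begin{equation}\label{eq:res}
\sum_{k=1}^{r-1}\varrho_k^{(q)}S_k^{(q)}(f)=\text{the coefficient of $X^{q\nu+r-1}$ in $f$}\qquad(\deg f\le q\nu+r-1).
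\end{equation}
By \eqref{eq:block}, we have $\phi^{(p)}(p\xi)=p^{-r}p!^{-\nu}\phi^{(1)}(\xi)\prod_i\theta_{-N_i}(\xi-\beta_i)$. Take the residue at $\xi=\beta_k$ and use \eqref{eq:theta} to obtain
\[
[p^{r-1}p!^\nu\varrho_k^{(p)}]=\varrho_k^{(1)}g(t)^{-\nu}\prod_{i=1}^r\frac{g(t\beta_k-t\beta_i)}{g(t\beta_k+t\alpha_i)}=\frac{\varrho_k^{(1)}}{g(t)^\nu\rho(t\beta_k)}.
\]
Put $\ell\coloneqq\sum_k\varrho_k^{(1)}\ell_k$. Lemma \ref{lem:ell} now gives
\[
\ell(U_j/\rho)=g(t)^\nu\Bigl[p^{r-1}p!^\nu\sum_k\varrho_k^{(p)}S_k^{(p)}(X^j)\Bigr],\qquad
\ell(s^j)=t^j\sum_k\varrho_k^{(1)}S_k^{(1)}(X^j).
\]
By \eqref{eq:res}, both equal $t^{r-1}$ if $(j,\nu)=(r-1,0)$, and both vanish otherwise. Thus $U_j/\rho-s^j$ is annihilated by the functionals $\ell$ of all points of all levels. The same holds for each of its components, because $\ell$ maps a homogeneous polynomial of degree $n$ into $\QQ t^n$.

It remains to show that a homogeneous $h\in\QQ[t,\ba,\bc,s]$ annihilated by all these functionals can be reduced modulo $D\,\QQ[t,\ba,\bc,s]$ to a polynomial of degree at most $r-2$ in $s$. Suppose that $\deg_sh=\nu+r-1$ with $\nu\ge0$, and let $\lambda(t,\ba,\bc)$ be the leading coefficient. By \eqref{eq:res} with $q=1$, we have $\lambda(1,\bal,\bbe)=0$ at every point of level $\nu$. By density and homogeneity, $\lambda=(\sigma+\nu t)\lambda'$ for a homogeneous polynomial $\lambda'$. By \eqref{eq:lead}, the polynomial $h-D(\lambda's^\nu)$ has smaller degree in $s$. It is again homogeneous, and it is annihilated by all the functionals by Lemma \ref{lem:ell}. Induction on $\deg_sh$ finishes the proof.
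\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:eigen} with $\calF=\calA$]
Proposition \ref{prop:exist} gives \eqref{eq:dec}, with $M_{jj}=1+m_{jj}$ and $M_{jl}=m_{jl}$ for $l\ne j$.

To prove \eqref{eq:det}, take a terminating point with $\alpha_r+\beta_r\notin\ZZ$, and put $N\coloneqq N_1+\cdots+N_{r-1}$. Theorem \ref{thm:g} with $(\ba,\bc)=(q\bal,q\bbe)$ and $s_k=q\beta_k$ reads
\begin{equation}\label{eq:term}
\det\bigl(S_k^{(q)}(X^j)\bigr)=\Delta(q\beta_1,\dots,q\beta_{r-1})\frac{(1-q\alpha_r-q\beta_r)_{qN}}{\prod_{k=1}^{r-1}(1+q\beta_k-q\beta_r)_{qN_k}},
\end{equation}
where $0\le j\le r-2$ and $1\le k\le r-1$. We obtain this first for generic $\alpha_r$ with large negative real part, and then for all $\alpha_r$, since both sides are polynomials in $\alpha_r$. For $q=1$ the right-hand side is a nonzero rational number. So $\det(\ell_k(s^j))$ is a nonzero rational multiple of a power of $t$.

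Write $(\ba,\bc)=(t\bal,t\bbe)$ until the end of this paragraph, so that $a_k+c_k=-tN_k$ for $k<r$ and $\sigma=a_r+c_r-tN$. Applying $\ell_k$ to \eqref{eq:dec} gives $\ell_k(U_j/\rho)=\sum_lM_{jl}\ell_k(s^l)$. Take determinants, and use Lemma \ref{lem:ell}, \eqref{eq:term} and \eqref{eq:block}. After cancelling $\det(\ell_k(s^j))$, we find
\begin{align*}
\det(M_{jl})&=\frac{[\theta_N(-\alpha_r-\beta_r)]}{\prod_{k<r}\rho(c_k)[\theta_{N_k}(\beta_k-\beta_r)]}
=\frac{g(-a_r-c_r)}{g(-\sigma)}\prod_{k<r}\frac{g(-a_k-c_r)}{\rho(c_k)g(c_k-c_r)}.
\end{align*}
Since $g(X)g(-X)=1$, we have $\prod_{k<r}\rho(c_k)g(c_k-c_r)=\prod_{k<r}\prod_{i=1}^rg(a_i+c_k)$. The last expression is therefore $\kappa$.

We have shown that every component of $\det(M_{jl})-\kappa$ vanishes at $(t,\ba,\bc)=(1,\bal,\bbe)$ for a Zariski dense set of points $(\bal,\bbe)$. The components are homogeneous, so they are zero. This proves \eqref{eq:det}.

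Finally, \eqref{eq:T} gives
\[
\sum_{n=0}^{p-1}T_n(s)\bigl(A(s+n)-B(s+n)\bigr)=A(s)\prod_{m=1}^{p-1}\frac{A(s+m)}{B(s+m)}-B(s).
\]
By Lemmas \ref{lem:trunc} and \ref{lem:g}, this means $\sum_{j=0}^{r-1}\delta_jU_j/\rho=D(1/\rho)$. We also have $\sum_{j=0}^{r-1}\delta_js^j=D(1)$. Proposition \ref{prop:exist} and Lemma \ref{lem:unique} then yield $\sum_{j=0}^{r-1}\delta_jm_{jl}=0$. As $\delta_{r-1}=\sigma$, Proposition \ref{prop:eigen} follows.
\end{proof}

\section{Specializations}\label{sec:spec}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Take $r=2$ and $(\ba,\bc)=(a,b,c,d)$. Then $M_{00}=\kappa$, so
\[
\frac{\zeta^{}_{\hF}(\Omega_0(s))}{\kappa G(s)}=1+D(E_0/\kappa).
\]
Let $s'$ be a new variable. The substitution $(a,b,c,d,s)\mapsto(a+s',b+s',c-s',d-s',s-s')$ fixes the left-hand side, $A(s)$ and $B(s)$. The proof of Lemma \ref{lem:unique} is unaffected by the extra variable, so the substitution also fixes $E_0/\kappa$. Hence $E_0(s)/\kappa=E(a+s,b+s,c-s,d-s)$ for a series $E$ in four variables. Now put $s=0$.
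\end{proof}

\begin{Rem}\label{rem:sharp}
Regard the series $\zeta^{}_{\calS}(P(0)z_2Q(0))$ of Theorem \ref{thm:mo} as a series in $a+b$, $ab$, $c+d$ and $cd$. The coefficient of $(a+b)^4cd$ is $\zeta^{}_{\calS}(\{1\}^4,2,2)$. We may compute it with the shuffle regularization \cite{osy}. Duality then gives, modulo $\pi^2$,
\[
\zeta^{}_{\calS}(\{1\}^4,2,2)=\zeta(2,6)+\sum_{i+j=4}(i+1)(j+1)\zeta(i+2,j+2)=\zeta(2,6)+8\zeta(3)\zeta(5).
\]
The multiple zeta values of weight $8$ are spanned by $\pi^8$, $\pi^2\zeta(3)^2$, $\zeta(3)\zeta(5)$ and $\zeta(2,6)$. So, under the dimension and direct sum conjectures for $\calZ$, this coefficient is not a polynomial in Riemann zeta values, and neither are all the coefficients of $E$. Broadhurst, Gracey and Kreimer \cite{bgk} already observed irreducible double zeta values in the expansion of the underlying ${}_3F_2$ series.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{cor:det}]
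In the given quotient, $D$ is multiplication by $A(s)-B(s)=\sigma s^{r-1}$. Hence
\[
\zeta^{}_{\calF}(\Omega_j(s))\equiv G(s)\sum_{l=0}^{r-2}M_{jl}s^l\pmod{s^{r-1}}.
\]
Multiplication by $G(s)$ modulo $s^{r-1}$ is triangular in the basis $1,s,\dots,s^{r-2}$, with diagonal entries $G(0)=\prod_ig(a_i)g(c_i)$. The determinant is therefore $\kappa G(0)^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take $r=3$ and work modulo $(t,\sigma,\delta_0)$, where $A(X)-B(X)=(v-v')X$. Setting $s=0$ in \eqref{eq:dec} gives $\zeta^{}_{\calF}(\Omega_0(0))=G(0)M_{00}$. Proposition \ref{prop:eigen} gives $(v-v')M_{10}=0$ and $(v-v')M_{11}=v-v'$. Hence $(v-v')\kappa=(v-v')M_{00}$ by \eqref{eq:det}, and
\[
(v-v')\bigl(\zeta^{}_{\calF}(\Omega_0(0))-G(0)\kappa\bigr)=0.
\]
The two terms in the second factor are the two sides of the theorem. Their components are symmetric in $\ba$ and in $\bc$, so they are polynomials in $u,v,v',w$. Every complex value of $(u,v,v',w)$ arises from a point with $\sigma=\delta_0=0$. The displayed equation thus holds in $R_{\calF}[[u,v,v',w]]$, where $v-v'$ is not a zero divisor.
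\end{proof}

\section{Restricted sum formula}\label{sec:sum}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Put $u=0$ in Theorem \ref{thm:three}, and let $o_k\coloneqq\sum_{n\ge0}(-w)^nz_{k+3n}$. At an element $\xi$, the series $o_k$ contributes $\xi^{-k}/(1+w\xi^{-3})$. Since
\[
1+\frac v{\xi^2}+\frac w{\xi^3}=\Bigl(1+\frac w{\xi^3}\Bigr)\Bigl(1+\frac{v\xi^{-2}}{1+w\xi^{-3}}\Bigr),
\]
the argument of Lemma \ref{lem:trunc} shows that
\[
\zeta^{}_I\Bigl(\frac1{1-vz_2-wz_3}\,z_3\,\frac1{1-v'z_2-wz_3}\Bigr)=\zeta^{}_I\Bigl(\frac1{1-wz_3}\Bigr)\zeta^{}_I\Bigl(\frac1{1-vo_2}\,o_3\,\frac1{1-v'o_2}\Bigr).
\]
The same identity holds for $\zeta^{}_{\calF}$, and $\zeta^{}_{\calF}(1/(1-wz_3))=1$ because $\zeta^{}_{\calF}(k)=0$ for all $k\ge1$. By Theorem \ref{thm:three}, all coefficients of the last factor lie in $\QQ[Z_{\calF}(3),Z_{\calF}(5),\dots]$. Its coefficient of $v^{i-1}v'^{\,m-i}(-w)^n$ is the sum in the theorem with $k=2m+1+3n$. For all other $k$ the sum is empty.
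\end{proof}

\section{An analogue of Kaneko's conjecture for $\{2,3\}^n$}\label{sec:lucas}

We pass from Theorem \ref{thm:three} to the index $\{2,3\}^n$ by the double shuffle relations, as is done for $\{1,2\}^n$ in \cite[Section 5]{mo}. The auxiliary ${}_3F_2$ series below was suggested by Whipple's transformation. Let $*$ and $\sh$ be the harmonic and shuffle products. We use three known facts, for $W,W'\in\HH^1$.
\begin{itemize}
\item We have $\zeta^{}_{\calF}(W*W')=\zeta^{}_{\calF}(W)\zeta^{}_{\calF}(W')$ and $\zeta^{}_{\calF}(W\sh y^n)=(-1)^n\zeta^{}_{\calF}(Wy^n)$; see \cite[Sections 8 and 9]{k2}.
\item The multiple polylogarithm $\Li_W(z)\coloneqq(1-z)\sum_{N\ge0}\zeta^{}_{N+1}(W)z^N$ satisfies $\Li_{W\sh W'}=\Li_W\Li_{W'}$.
\item If $\zeta^{}_N(W)=0$ for all $N$, then $W=0$; see \cite[Theorem 3.1]{y}.
\end{itemize}

Extend scalars to $\QQ(\sqrt5)$. Let $\psi\coloneqq(\sqrt5-1)/2$, so that $\psi^2=1-\psi$. For a variable $\tau$, put $\lambda\coloneqq\psi\tau$. Then $X^5-\tau^5=C(X)\widetilde C(X)$, where
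\[
C(X)\coloneqq X^2-\lambda X+\tau^2,\qquad\widetilde C(X)\coloneqq X^3+\lambda X^2-\psi\tau^2X-\tau^3.
\]
We shall apply Theorem \ref{thm:three} to
\begin{equation}\label{eq:AB}
\begin{aligned}
A(X)&=\widetilde C(X-\lambda)=X^3-2\lambda X^2+(1-2\psi)\tau^2X-\psi\tau^3,\\
B(X)&=(X-\lambda)C(X)=X^3-2\lambda X^2+(2-\psi)\tau^2X-\psi\tau^3.
\end{aligned}
\end{equation}
Put $f_0\coloneqq1$ and, for $k\ge1$,
\[
f_k\coloneqq\frac{A(0)\cdots A(k-1)}{k!\,C(1)\cdots C(k)}=\frac{A(0)}{k^3}\prod_{m<k}\frac{A(m)}{m^3}\prod_{m\le k}\frac{m^2}{C(m)}.
\]
Each coefficient of $f_k$ as a series in $\tau$ is a fixed linear combination of sums $k^{-l}\zeta^{}_k(\bk)$ with $l\ge3$. Hence there is a series $W$ in $\tau$, with coefficients in $\HH^1\otimes\QQ(\sqrt5)$, such that $\Li_W(z)=F(z)\coloneqq\sum_{k\ge0}f_kz^k$. Put also $W_0\coloneqq1/(1+\lambda z_1-\tau^2z_2)$, so that $\zeta^{}_{N+1}(W_0)=\prod_{m\le N}C(m)/m^2$.

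\begin{Lem}\label{lem:words}
With $\Omega_0(0)$ formed from \eqref{eq:AB}, we have
\begin{align}
\Bigl(W\frac1{1+\lambda y}\Bigr)*W_0&=\Omega_0(0),\label{eq:w1}\\
\Bigl(W\sh\frac1{1-\lambda y}\Bigr)*W_0&=\frac1{1-\tau^5z_2z_3}(1+\psi\tau^2z_2).\label{eq:w2}
\end{align}
\end{Lem}

\begin{proof}
It suffices to compare the values of $\zeta^{}_{N+1}$ for all $N\ge0$. The left-hand side of \eqref{eq:w1} gives
\[
\prod_{m\le N}\frac{C(m)}{m^2}\sum_{k=0}^Nf_k\prod_{k<m\le N}\Bigl(1-\frac\lambda m\Bigr)
=\prod_{m\le N}\frac{B(m)}{m^3}\sum_{k=0}^NT_k(0).
\]
This is $\zeta^{}_{N+1}(\Omega_0(0))$ by Lemma \ref{lem:trunc}.

For \eqref{eq:w2}, put $\vartheta\coloneqq z\,d/dz$ and $F_i\coloneqq(1-z)^{-\lambda}\vartheta^iF$. Then $\vartheta F_i=F_{i+1}+\frac{\lambda z}{1-z}F_i$. The differential equation $\vartheta C(\vartheta)F=zA(\vartheta)F$ becomes
\[
F_3=\lambda F_2-\tau^2F_1-\frac z{1-z}\bigl(\lambda F_2+2\psi\tau^2F_1+\psi\tau^3F_0\bigr).
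\]
Let $\xi_N$, $\eta_N$ and $\chi_N$ be the coefficients of $z^N$ in $F_0/(1-z)$, $F_1/(1-z)$ and $F_2$. Since $\Li_{1/(1-\lambda y)}(z)=(1-z)^{-\lambda}$, we have $\xi_N=\zeta^{}_{N+1}(W\sh\frac1{1-\lambda y})$. Comparing coefficients in $\vartheta F_0$, $\vartheta F_1$ and $\vartheta F_2$ gives, for $N\ge1$,
\begin{align*}
N(\xi_N-\xi_{N-1})&=\eta_N-\eta_{N-1}+\lambda\xi_{N-1},\\
N(\eta_N-\eta_{N-1})&=\chi_N+\lambda\eta_{N-1},\\
(N-\lambda)\chi_N&=-\tau^2(\eta_N-\eta_{N-1})-2\psi\tau^2\eta_{N-1}-\psi\tau^3\xi_{N-1}.
\end{align*}
Eliminating $\chi_N$ from the last two equations, we get
\[
C(N)(\eta_N-\eta_{N-1})=\bigl(\lambda N-(1+\psi)\tau^2\bigr)\eta_{N-1}-\psi\tau^3\xi_{N-1}.
\]
Together with the first equation, this says that
\[
\frac{C(N)}{N^2}\binom{\xi_N}{\eta_N}=\Bigl(1+\frac{J_2}{N^2}+\frac{J_3}{N^3}\Bigr)\binom{\xi_{N-1}}{\eta_{N-1}},
\]
where
\[
J_2\coloneqq\psi\begin{pmatrix}\tau^2&\tau\\-\tau^3&-\tau^2\end{pmatrix},\qquad
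J_3\coloneqq\begin{pmatrix}0&-(1+\psi)\tau^2\\0&0\end{pmatrix}.
\]
The initial vector is $\boldsymbol e\coloneqq\binom{\xi_0}{\eta_0}=\binom10$. Iteration gives
\[
\zeta^{}_{N+1}(W_0)\binom{\xi_N}{\eta_N}=\sum_{m\ge0}\ \sum_{k_1,\dots,k_m\in\{2,3\}}\zeta^{}_{N+1}(k_1,\dots,k_m)J_{k_m}\cdots J_{k_1}\boldsymbol e.
\]
Now $J_2^2=J_3^2=0$, $J_3\boldsymbol e=0$ and $J_3J_2\boldsymbol e=\tau^5\boldsymbol e$. So only the indices $\{2,3\}^n$ and $(\{2,3\}^n,2)$ contribute. The first entries of the corresponding vectors are $\tau^{5n}$ and $\psi\tau^{5n+2}$, which proves \eqref{eq:w2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lucas}]
By the harmonic and shuffle relations, the left-hand sides of \eqref{eq:w1} and \eqref{eq:w2} have the same image under $\zeta^{}_{\calF}$. Theorem \ref{thm:three} therefore gives
\begin{equation}\label{eq:last}
\sum_{n\ge0}\zeta^{}_{\calF}(\{2,3\}^n)\tau^{5n}+\psi\sum_{n\ge0}\zeta^{}_{\calF}(\{2,3\}^n,2)\tau^{5n+2}=\exp\Bigl(\sum_{n\ge3,\ n\text{ odd}}\frac{Z_{\calF}(n)}n\Pi_n\Bigr),
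\end{equation}
where $\Pi_n\coloneqq\sum_i(a_i^n+c_i^n)-\sum_{i,k}(a_i+c_k)^n$ is formed from \eqref{eq:AB}.

Let $x_1,x_2$ be the roots of $C$, and let $x_3,x_4,x_5$ be those of $\widetilde C$. Then $x_1+x_2=\lambda=-x_3-x_4-x_5$, $a_i=-\lambda-x_{i+2}$ and $\bc=(x_1,x_2,\lambda)$. The fifteen quantities $a_i$, $c_i$ and $-(a_i+c_k)$ are thus the five $x_i$ and the ten $x_i+x_k$ with $i<k$. These are the products of $\tau$, $\psi\tau$ and $-(1+\psi)\tau$ with the fifth roots of unity. For odd $n$ it follows that $\Pi_n=0$ if $5\nmid n$, and that
\[
\Pi_n=5\bigl(1+\psi^n-(1+\psi)^n\bigr)\tau^n=5(1-\mathrm L_n)\tau^n\qquad\text{if }5\mid n.
\]
The right-hand side of \eqref{eq:last} is consequently a series in $\tau^5$, so the second sum on the left vanishes. Putting $X=\tau^5$ gives the stated formula.
\end{proof}

\end{document}
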